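# Bayesian semiparametric recovery of the known-noise posterior for gravitational wave transients in arbitrary stationary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiparametric analyses of gravitational wave (GW) data infer a signal together with the power spectral density (PSD) of the noise. When the noise is not Gaussian, even the exact PSD can give credible regions that are miscalibrated or far too wide. We place a Dirichlet process mixture prior on the law of short blocks of noise, apply it to lightly randomized data, and compare the result with an oracle that knows the whole noise law. For a burst, we prove that the posterior converges to the oracle posterior for every stationary noise process with a finite moment of some positive order. No Gaussianity, linearity, mixing or ergodicity is needed. For signals of any duration with bounded energy spectrum, we prove that the entire log-likelihood surface converges uniformly to that of the oracle. This second result needs one curvature condition, which holds whenever the noise has an independent white Gaussian component. We also show that no method can achieve it for narrowband signals.

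## I. INTRODUCTION

Gravitational wave (GW) detectors now record transients routinely, and every statement about a source depends on a model of the detector noise. The usual model is Gaussian, and is specified by a power spectral density (PSD). Real noise contains glitches and wandering spectral lines. An analyst would like the posterior that would be reported if the full law of this noise were known. We call it the *oracle posterior*.

Edwards *et al* [1] estimated a core collapse supernova signal and the PSD simultaneously, using the Bernstein polynomial prior and Whittle likelihood of Choudhuri *et al* [2]. Their aims were to avoid distributional assumptions and to report honest uncertainty. They supported the method with simulations and with the consistency theorem of [2], which concerns the PSD of Gaussian noise with no signal present.

Later work introduced B-spline priors [3] and corrected likelihoods [4], and Tang *et al* [5] proved consistency of the PSD for non-Gaussian series. To our knowledge, the strongest guarantee for the signal parameters in this framework is the Bernstein–von Mises theorem of Kirch *et al* [6]. It assumes Gaussian noise with a smooth PSD, and templates whose energy grows in proportion to the record length.

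Non-Gaussian noise has been treated with Student-$t$ and hyperbolic likelihoods [7, 8], and with explicit glitch models [9, 10]. Closest to our goal, Legin *et al* [11] learned the score (the gradient of the log-density) of LIGO noise from off-source data, and integrated it to obtain a likelihood. They validated this by injections, without a convergence theorem.

In statistics, Stone [12] and Bickel [13] showed that an unknown error density can cost nothing asymptotically. Their theory extends to time series driven by independent innovations [14, 15]. It relies on local asymptotic normality, which is not available for a burst: a few samples carry the signal, and the oracle posterior stays non-Gaussian however long the record is. For general stationary processes, one can consistently forecast the next value [16, 17] and denoise through a known channel [18]. Those results do not provide a likelihood for an added signal.

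In this paper, we assume that

$$y_t=s_t(\beta)+\epsilon_t,\qquad t\in\mathbb Z, \tag{1}$$

where $s(\beta)$ is the signal and $\epsilon$ is stationary noise of unknown law. The signal-to-noise ratio stays fixed while the noise model is refined. We replace the prior on the PSD by a prior on the noise law, with the following benefits:

- For bursts, the posterior converges to the oracle posterior under stationarity and a moment condition alone (Theorem 1).
- Burst credible regions obey a finite-sample coverage bound. With the flat prior of [1], this is frequentist coverage at every signal amplitude.
- For broadband signals of any duration, the whole likelihood surface is recovered on-source, and hence so are posteriors and Bayes factors (Theorem 2).
- One choice of tuning parameters serves all noise processes.

Several ingredients are borrowed. Placing the data of interest at a random position follows Besag and Clifford [19]. Averaging the chain rule over a random sample size is a device used by Yang and Barron [20]. The link between relative entropy and score error under Gaussian smoothing is de Bruijn's identity, in the mismatched form of Verdú [21]. Comparison with shuffled data comes from compound decision theory [22], where Dirichlet process priors have been studied by Ignatiadis and Kankanala [23]. Our use of convexity is a quantitative version of the lemma in [24].

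The paper is organized as follows. Section II describes the model, Section III states the results, and Section IV discusses their scope. The proofs of the two theorems are in four appendices. We report no simulations.

## II. METHODS AND MODELS

### A. Noise Assumptions

**Assumption 1.** The process $\epsilon$ is strictly stationary, and $\mathrm E|\epsilon_0|^a<\infty$ for some $a\in(0,2]$.

This allows spectral lines, long memory, randomly switching regimes, and glitches of infinite variance. It is all that we require for bursts.

We call a finite function $f$ *$\kappa$-semiconvex* if $f(x)+\kappa|x|^2/2$ is convex. For long signals we add the following condition.

**Assumption 2.** There is $\Lambda<\infty$ such that, for every finite interval $I$, the vector $\epsilon_I$ has a positive density $p_I$ with $\log p_I$ being $\Lambda$-semiconvex.

For densities, this property is preserved by translations and by permutations of coordinates. By Hölder's inequality it is also preserved by mixtures. Assumption 2 therefore holds in these cases:

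1. The noise is *any* stationary process plus independent white Gaussian noise of unknown variance $v>0$, an idealization of shot noise. Here $\Lambda=1/v$.
2. The noise is Gaussian with a PSD bounded away from zero. This is a special case of the first.
3. The noise is a causal AR(1) process with coefficient $\rho$ and Student-$t_\nu$ innovations, as in the glitch example of [1]. Given the value preceding $I$, the Hessian of the negative log-density is at most $\Lambda=(1+|\rho|)^2(\nu+1)/\nu$. We then mix over that value.

### B. A Nonparametric Prior for the Noise Law

We divide time into *blocks* of $L$ samples. A *segment* consists of $K$ consecutive blocks, and has $N=KL$ samples. Before the analysis we *dither* the data, setting

$$z_t=y_t+\sqrt\tau\,W_t,\qquad Z_t=\epsilon_t+\sqrt\tau\,W_t,$$

where the $W_t$ are independent standard normal variables generated by the analyst.

Within a segment, the dithered noise blocks are modelled by a Dirichlet process Gaussian mixture [25]:

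$$G\sim\mathrm{DP}(1,G_0),\qquad U_j\mid G\overset{\rm iid}{\sim}G,\qquad \text{block } j\mid U_j\sim \mathrm N(U_j,\tau\,\mathrm{Id}_L). \tag{2}$$

The base measure $G_0$ is the product of $L$ standard Cauchy laws. Let $Q_{k,\tau}$ be the marginal law of $k$ blocks under (2), and $q_{k,\tau}$ its density. This is only a working model, since the true blocks are not exchangeable.

A blocked Gibbs sampler applies as in [1]. Given $\beta$, the residuals follow a standard mixture model [26]. Given the $U_j$, the signal is observed in white Gaussian noise.

The dither variance is set by a level $\tau_0$. All limits are as $K\to\infty$, with

$$L=\lfloor(\log K)^{1/2}\rfloor,\qquad \tau_0=1/\log K. \tag{3}$$

### C. Burst Reconstruction

Suppose the signal vanishes outside $\{1,\dots,m\}$, with $m$ fixed. We consider two kinds of signal model.

**(P)** The prior $\Pi$ is any probability measure on a standard Borel space, and $\beta\mapsto s(\beta)$ is any measurable map. Probabilities are computed with $\beta\sim\Pi$, independently of the noise.

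**(F)** The signal is $X\beta$, where $X$ is an $m\times d$ matrix of rank $d$, and $\Pi$ is Lebesgue measure. This is the principal component model of [1]. Probabilities are computed at an arbitrary fixed $\beta_0$.

Centre block $0$ on the burst, and tile time by its translates. Then:

1. Draw $J$ uniformly from $\{1,\dots,K\}$, and take the segment in which block $0$ is the $J$th block.
2. Draw $k$ uniformly from $\{0,\dots,K-1\}$. Select $k$ of the other blocks of the segment at random, in random order.
3. Dither with $\tau=\tau_0$. Write $\mathbf z_0$ for the on-source block and $\mathbf z_1,\dots,\mathbf z_k$ for the selected blocks.

Given $D=(k,\mathbf z_0,\dots,\mathbf z_k)$, the marginal posterior of the signal under (2) is

$$\widehat\Pi(d\beta)\propto q_{k+1,\tau}\big(\mathbf z_1,\dots,\mathbf z_k,\mathbf z_0-s(\beta)\big)\,\Pi(d\beta). \tag{4}$$

The oracle knows the noise law and sees the infinite, undithered record. In case (P), its posterior $\Pi^*$ is the conditional law of $\beta$ given $(y_t)_{t\in\mathbb Z}$. When the on-source noise has a conditional density $p(\cdot\mid\epsilon_{\rm off})$ given the remaining noise, the oracle posterior in both cases is

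$$\Pi^*(d\beta)\propto p\big(y_{\rm on}-s(\beta)\mid y_{\rm off}\big)\,\Pi(d\beta). \tag{5}$$

Such a density exists in all three examples of Section II A.

### D. Signals of Long Duration

Now let $s(\beta)=X\beta$, with $\beta$ in the unit ball of $\mathbb R^d$. The $d$ columns of $X$ are finitely supported sequences of any length, subject to

$$\sup_\omega\Big|\sum_tX_{t,i}\,e^{-\mathrm i t\omega}\Big|\le B,\qquad i=1,\dots,d. \tag{6}$$

Any bounded parameter set can be accommodated by rescaling $X$.

Condition (6) bounds the energy spectrum of the templates. It holds for bursts. By van der Corput's inequality, it also holds uniformly in $n$ for chirps $n^{-1/2}\cos(\omega_0t+ct^2/n)$, $1\le t\le n$, with fixed $c>0$. It therefore covers a long, weak chirp that ends in a short, strong burst.

The record is any finite interval $\mathcal I$ containing the support of $X$ and at least $N$ further samples on each side. We proceed as follows:

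1. Draw $t_0$ uniformly from $\{0,\dots,N-1\}$, and form the segments $S_j=t_0+jN+\{1,\dots,N\}$.
2. Draw $\tau$ uniformly from $[\tau_0,2\tau_0]$, and dither.
3. Give each segment an independent copy of the prior (2), as is done for the PSD in [1].

The marginal and oracle log-likelihoods are

$$\widehat\ell(\beta)=\sum_j\log q_{K,\tau}\big((z-X\beta)_{S_j}\big),\qquad \ell^*(\beta)=\log p_{\mathcal I}(y-X\beta). \tag{7}$$

The sum runs over the segments that meet the support of $X$. The noise is thus learned from data that contain the signal.

### E. The Shuffled Noise Law

Take $K$ consecutive blocks of $Z$ and put them in uniformly random order. Let $R_{k,\tau}$ be the law of the first $k$ of them, with density $r_{k,\tau}$. Both theorems rest on the following bound on the Kullback–Leibler divergence, proved in Appendix A.

**Lemma 1.** *Under Assumption 1, if $K\ge2^{8L}$ and $\tau\ge\tau_0$, then*

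$$\mathrm{KL}(R_{K,\tau}\|Q_{K,\tau})\le K\delta,\qquad \delta=C\,(L^2+L/\tau_0)\,K^{-a/(16L)}, \tag{8}$$

*where $C$ depends only on $a$ and $\mathrm E|\epsilon_0|^a$.*

Under (3), the condition $K\ge2^{8L}$ holds for large $K$, and

$$\delta\le 2C(\log K)^{3/2}\exp\big(-a\sqrt{\log K}/16\big).$$

So $\delta$ vanishes faster than every power of $\tau_0$, regardless of how slowly the noise mixes.

## III. RESULTS

### A. Bursts in Arbitrary Stationary Noise

We write $d_{\rm TV}$ for total variation distance. In case (F), a region is *equivariant* if adding $X\gamma$ to the data translates it by $\gamma$. Highest density regions and equal-tailed intervals are examples.

**Theorem 1.** *Let Assumption 1 hold, and let $\widehat\Pi$ be the posterior (4).*

*(a) Suppose $L\ge m$ and $K\ge2^{8L}$. Let $\mathcal C(D)$ be a region with $\widehat\Pi(\mathcal C)=1-\alpha$, assumed equivariant in case (F). Its coverage probability is within $(\delta/2)^{1/2}$ of $1-\alpha$. In case (F) this holds at every $\beta_0$.*

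*(b) In case (P), under (3), for every measurable set $A$,*

$$\mathrm E\,|\widehat\Pi(A)-\Pi^*(A)|\to0.$$

*(c) If the on-source noise has a conditional density given the remaining noise, then under (3),*

$$\mathrm E\,d_{\rm TV}(\widehat\Pi,\Pi^*)\to0.$$

*This holds in case (P), and uniformly over $\beta_0\in\mathbb R^d$ in case (F).*

The proof is in Appendix B. Part (b) applies even when the noise is discrete or deterministic, so that no likelihood exists. If $\Pi$ has an atom at $s=0$, it includes the posterior probability that a signal is present.

By convexity, (b) and (c) remain true if $\widehat\Pi$ is averaged over the analyst's random draws. The averaged posterior is a deterministic function of the data.

### B. Broadband Signals of Any Duration

**Theorem 2.** *Let Assumptions 1 and 2 hold, fix $d$ and $B$, and use (3). Then*

$$\Delta=\sup_{|\beta|\le1}\Big|\big[\widehat\ell(\beta)-\widehat\ell(0)\big]-\big[\ell^*(\beta)-\ell^*(0)\big]\Big|\to0$$

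*in probability. The convergence is uniform over all templates satisfying (6), all records $\mathcal I$, and all true values $|\beta_0|\le1$. With the same uniformity,*

$$\Delta=O_P\Big(\eta^{1/(2d+2)}+\tau_0+\tau_0^{-d-1/2}\delta^{1/2}\Big), \tag{9}$$

*where $\eta\to0$ is the score approximation error defined in (C2).*

The proof is in Appendices C and D. For every prior on the ball, the density of the resulting posterior relative to the oracle posterior lies between $e^{-2\Delta}$ and $e^{2\Delta}$. The Bayes factor against pure noise is within a factor $e^{\Delta}$ of the oracle's.

Since the prior is arbitrary, it may be concentrated on a nonlinear family of waveforms within the span of the templates. The oracle likelihood need not be Gaussian, unimodal, or convergent.

The difficulty is that a signal may cross arbitrarily many segments, each contributing an error. The random offset $t_0$ makes the error in the learned score a stationary sequence. Condition (6) then prevents these errors from adding coherently, with no appeal to mixing.

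If Assumption 2 fails, the analyst can enforce it by first adding white noise of any fixed variance. Theorem 2 then applies, with the oracle seeing that degraded record.

### C. Comparison with the Gaussian Likelihood

Two examples show that a better PSD estimate cannot give these conclusions. In both, the noise is white, the burst occupies one sample, and the prior is flat. With the exact PSD, the Gaussian likelihood gives the posterior $\mathrm N(y_1,\operatorname{Var}\epsilon_0)$.

First let the noise be Student-$t_3$, with variance 3. The Gaussian 99.9% interval misses the truth with probability

$$1-\frac2\pi\Big(\arctan x+\frac{x}{1+x^2}\Big)\approx0.011,\qquad x\approx3.29.$$

This is about eleven times the nominal rate. By Theorem 1(a), the miss probability of our interval tends to $0.001$.

Next let the noise be $\mathrm N(0,1)$ with probability $0.99$, and $\mathrm N(0,v)$ otherwise. The Gaussian 90% interval has half-length $1.645\,(0.99+0.01v)^{1/2}$, which is unbounded in $v$. The oracle's equal-tailed interval has half-length below $1.7$ for every $v$. By Theorem 1(c), ours has the same limit.

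### D. Narrowband Signals

Condition (6) cannot be replaced by a bound on total energy. Consider the unit-energy template $X_t=(-1)^t/\sqrt n$, $1\le t\le n$, in a record of length $n'\le3n$. Let

$$\epsilon_t=\mu\,\xi\,(-1)^t+W'_t,$$

where $\xi$ is a symmetric random sign and $W'$ is independent standard white Gaussian noise. This process satisfies both assumptions.

**Proposition.** *No sequence of statistics $T_n$, randomized or not, satisfies $T_n-[\ell^*(1)-\ell^*(0)]\to0$ in probability under $\beta_0=0$ for every $\mu\in[1,2]$.*

*Proof.* Condition on $\xi=1$. The variables $Y_t=(-1)^ty_t$ are then independent $\mathrm N(\mu,1)$. The component $\xi=-1$ contributes a vanishing fraction of the likelihood, so

$$\ell^*(1)-\ell^*(0)=\sqrt n\,(\bar Y_n-\mu)-\tfrac12+o_P(1),$$

where $\bar Y_n$ is the mean of $Y_1,\dots,Y_n$. Given such a $T_n$, the estimator $\widehat\mu=\bar Y_n-(T_n+\frac12)/\sqrt n$ would satisfy $\sqrt n(\widehat\mu-\mu)\to0$ for every $\mu\in[1,2]$.

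Draw $\mu$ uniformly from $[1,2]$. By dominated convergence, $\Pr\{|\widehat\mu-\mu|\le1/(8\sqrt n)\}\to1$. However, writing $p_\mu$ for the density of the record, this probability is at most

$$\frac1{4\sqrt n}\int\sup_{1\le\mu\le2}p_\mu(Y)\,dY=\frac{1+\sqrt{n'/(2\pi)}}{4\sqrt n}\le\frac12 .$$

This is a contradiction. ∎

## IV. DISCUSSION AND OUTLOOK

This study asked whether the signal posterior can be made honest and fully informative without specifying the noise distribution. For bursts in stationary noise it can, under a moment condition alone. For broadband signals of any duration it can under Assumption 2, which any white Gaussian noise floor guarantees. In both cases the limit is the posterior based on the whole noise law, which a PSD does not determine.

The generality has a price in speed. For the Student-$t$ autoregression, the score is a bounded Lipschitz function of three samples. Then $\eta=O(1/L+\tau_0)$, and (9) gives only the rate $(\log K)^{-1/(4d+4)}$. The requirement $K\ge2^{8L}$ is also far too demanding for realistic block lengths. We claim neither optimal rates nor practical performance for the prior (2).

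The prior enters the proofs only through Lemma 1 and its form as an exchangeable Gaussian mixture, consistent across numbers of blocks. A more structured prior of this form, with a smaller $\delta$, would improve the bounds directly.

Our results concern the signal, and give no new rates for the PSD. They do not cover deterministic non-stationarity. Nor do they replace [6] for narrowband templates, where the Proposition shows that further assumptions on the noise are unavoidable. Whether finite Fisher information can replace Assumption 2 in Theorem 2 remains open.

## APPENDIX A: PROOF OF LEMMA 1

Since KL is convex in its first argument, we may condition on the undithered blocks $u_1,\dots,u_K$ and take expectations at the end. Put $A=K^{1/(8L)}\ge2$, and partition $\mathbb R^L$ into cubes of side $1/A$. Let $n_c$ be the number of the $u_j$ in cube $c$, and let $\alpha_c=G_0(c)$.

Let $\mathcal E$ be the event that $U_1,\dots,U_K$ in (2) have these same counts. Under the Dirichlet process, each compatible sequence of cubes has probability

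$$\frac1{K!}\prod_c\alpha_c(\alpha_c+1)\cdots(\alpha_c+n_c-1),$$

with the product over occupied cubes. There are $K!/\prod_c n_c!$ such sequences. Hence

$$\Pr(\mathcal E)\ge\prod_{c:\,n_c>0}\alpha_c/n_c .$$

Given $\mathcal E$, the sequence of cubes is uniform over the compatible sequences. The same is true for a random shuffle of the $u_j$. We can therefore couple the two so that corresponding blocks lie in the same cube. Their total squared distance is then at most $KL/A^2$.

The density $q_{K,\tau}$ is at least $\Pr(\mathcal E)$ times its conditional version given $\mathcal E$. Joint convexity of KL, and the formula for two Gaussians with equal covariance, bound the conditional divergence by

$$\frac{KL}{2\tau A^2}+\sum_{c:\,n_c>0}\log\frac{n_c}{\alpha_c}. \tag{A1}$$

A cube containing a point $u$ has

$$\alpha_c\ge\big[\pi A(2+|u|_\infty)^2\big]^{-L}\ge\max(A,|u|_\infty)^{-7L},$$

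because $A\ge2$ and $4\pi\le2^4$.

At most $(2A^2+2)^L\le A^{4L}=K^{1/2}$ cubes meet $[-A,A]^L$. Each has $\alpha_c\ge1/K$, so together they contribute at most $2K^{1/2}\log K$ to (A1).

For the other cubes we use $\log n_c\le n_c$. Their contribution is at most

$$\sum_{j:\,|u_j|_\infty>A}\big(1+7L\log|u_j|_\infty\big)\le C_aL\,A^{-a/2}\sum_j|u_j|_\infty^a .$$

Since $\mathrm E|u_j|_\infty^a\le L\,\mathrm E|\epsilon_0|^a$, we obtain

$$\frac{\mathrm{KL}(R_{K,\tau}\|Q_{K,\tau})}{K}\le\frac{L}{2\tau_0A^2}+\frac{2\log K}{K^{1/2}}+C_aL^2A^{-a/2}\,\mathrm E|\epsilon_0|^a .$$

As $A^{-a/2}=K^{-a/(16L)}$ and $a\le2$, this gives (8). ∎

## APPENDIX B: PROOF OF THEOREM 1

We omit the subscript $\tau=\tau_0$. By stationarity, the noise in the chosen segment has the same law for every $J$, and so is independent of $J$. Given $k$, the selected blocks followed by the on-source block are therefore a uniform ordered sample from the segment. Their dithered noise has law $R_{k+1}$.

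Define $\Pi^R$ by (4), with $r$ in place of $q$. Put $\mathcal K_k=\mathrm{KL}(R_k\|Q_k)$, with $\mathcal K_0=0$. These are finite by Lemma 1.

**Step 1: the posterior is close to $\Pi^R$.** We claim that

$$\mathrm E\big[\mathrm{KL}(\Pi^R\|\widehat\Pi)\mid k\big]\le\mathcal K_{k+1}-\mathcal K_k. \tag{B1}$$

In case (P), $\Pi^R$ is the true conditional law of $\beta$ given $D$. The joint laws of $(\beta,\mathbf z_0,\dots,\mathbf z_k)$ under $R$ and $Q$ have divergence $\mathcal K_{k+1}$. By the chain rule, this equals the left side of (B1) plus the divergence between the laws of the data. The latter is at least $\mathcal K_k$, as we see by discarding $\mathbf z_0$.

In case (F), pad $X$ with zero rows and put $X^+=(X'X)^{-1}X'$. Define

$$\widehat\beta_\tau=X^+\mathbf z_0,\qquad T_\tau=\widehat\beta_\tau-\beta_0,\qquad V_\tau=(\mathbf z_0-X\widehat\beta_\tau,\mathbf z_1,\dots,\mathbf z_k).$$

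The pair $(T_\tau,V_\tau)$ is a one-to-one linear function of the dithered noise. Under $\Pi^R$, the variable $\widehat\beta_\tau-\beta$ has the $R$-conditional law of $T_\tau$ given $V_\tau$. Under $\widehat\Pi$ it has the $Q$-conditional law. The chain rule for $(V_\tau,T_\tau)$ gives (B1), since $V_\tau$ includes the $k$ off-source blocks.

Averaging (B1) over $k$ telescopes to $\mathcal K_K/K\le\delta$. By the inequalities of Pinsker and Jensen,

$$\mathrm E\,d_{\rm TV}(\Pi^R,\widehat\Pi)\le(\delta/2)^{1/2}. \tag{B2}$$

In case (P), the coverage of $\mathcal C$ equals $\mathrm E\,\Pi^R(\mathcal C)$. In case (F), an equivariant region has the form $\widehat\beta_\tau-\mathcal C_0(k,V_\tau)$. Its coverage is $\Pr(T_\tau\in\mathcal C_0)$, which again equals $\mathrm E\,\Pi^R(\mathcal C)$. This proves (a).

**Step 2: an approximation fact.** Let $Y$ be a random sequence and let $\mathcal D_K$ be $\sigma$-fields. Suppose each coordinate $Y_t$ is the limit in probability of $\mathcal D_K$-measurable variables $Y_t^K$. If $g(Y)$ is integrable with values in a separable Banach space, then

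$$\mathrm E\,\big\|\mathrm E[g(Y)\mid\mathcal D_K]-g(Y)\big\|\to0. \tag{B3}$$

To see this, let $h$ be a bounded continuous function of finitely many coordinates. The left side of (B3) is at most $2\,\mathrm E\|g(Y)-h(Y^K)\|$, which tends to $2\,\mathrm E\|g(Y)-h(Y)\|$. Such functions $h$ are dense in $L^1$, so this can be made arbitrarily small.

**Step 3: case (P).** The analyst's draws are independent of $(\beta,y)$, so $\Pi^R=\mathrm E[\Pi^*\mid D]$. Under (3), block $0$ increases to $\mathbb Z$ and the dither vanishes. Step 2 thus applies with $Y=y$ and $\mathcal D_K=\sigma(D)$.

Taking $g=\Pi^*(A)$ and using (B2) proves (b). If (5) holds, take instead $g=d\Pi^*/d\Pi$, with values in $L^1(\Pi)$. This proves (c) in case (P).

**Step 4: case (F).** Put $T=X^+\epsilon$ and $V=\epsilon-XT$. Let $\varphi$ be the conditional density of $T$ given $V$, which exists under the hypothesis of (c). By (5), $\Pi^*$ has density $\varphi(\beta_0+T-\beta)$.

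We have $T_\tau=T+\sqrt\tau\zeta$, where $\zeta=X^+W$. The Gaussian vector $\zeta$ is independent of $W-X\zeta$, and hence of $(T,V,k,V_\tau)$. Moreover, $(k,V_\tau)$ is a function of $V$ and of draws independent of the noise. The conditional density of $T$ given $(k,V_\tau)$ is therefore $\varphi_K=\mathrm E[\varphi\mid k,V_\tau]$. Step 2, with $Y=V$, gives $\mathrm E\|\varphi_K-\varphi\|_1\to0$.

Let $\gamma_\tau$ be the law of $\sqrt\tau\zeta$. Then $\Pi^R$ has density $(\varphi_K*\gamma_\tau)(\beta_0+T+\sqrt\tau\zeta-\beta)$, and

$$2d_{\rm TV}(\Pi^R,\Pi^*)\le\|\varphi_K-\varphi\|_1+\|\varphi*\gamma_\tau-\varphi\|_1+\|\varphi(\cdot+\sqrt\tau\zeta)-\varphi\|_1 .$$

The last two terms vanish in expectation, by continuity of translation in $L^1$ and dominated convergence. No term depends on $\beta_0$. Together with (B2), this completes the proof. ∎

## APPENDIX C: LEARNING THE SCORE

### 1. The score process

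Under Assumption 2, $\log p_I$ is locally Lipschitz, so $\psi^I=-\nabla\log p_I$ exists almost everywhere. Semiconvexity gives

$$p_I(x+v)\ge p_I(x)\exp\big(-v\cdot\psi^I(x)-\Lambda|v|^2/2\big).$$

Integrating over $x$ yields $\mathrm E\exp(-v\cdot\psi^I)\le\exp(\Lambda|v|^2/2)$ for all $v$. Expanding at $v=0$, we find $\mathrm E(v\cdot\psi^I)^2\le\Lambda|v|^2$.

Integration by parts gives $\mathrm E[\psi^I_t\,g(\epsilon_I)]=\mathrm E[\partial_tg(\epsilon_I)]$ for smooth bounded $g$ with bounded gradient. It follows that $\mathrm E[\psi_t^{I'}\mid\epsilon_I]=\psi_t^I$ whenever $t\in I\subset I'$. This martingale is bounded in $L^2$, and so converges as $I\uparrow\mathbb Z$.

The limit $(\psi_t)$ is a function of $\epsilon$ and is jointly stationary with it. It satisfies $\mathrm E\psi_0^2\le\Lambda$ and, for $t\in I$,

$$\mathrm E[\psi_t\mid\epsilon_I]=\psi^I_t,\qquad \mathrm E[\psi_t\,g(\epsilon_I)]=\mathrm E[\partial_tg(\epsilon_I)]. \tag{C1}$$

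With $\tau$ uniform on $[\tau_0,2\tau_0]$, define

$$\eta=\frac1L\sum_{t=1}^L\mathrm E\big(\psi_t-\mathrm E[\psi_t\mid\tau,Z_1,\dots,Z_L]\big)^2\le\Lambda. \tag{C2}$$

We check that $\eta\to0$. Given $\gamma>0$, choose a bounded Lipschitz function $h$ of $\epsilon_{-l},\dots,\epsilon_l$ with $\mathrm E(\psi_0-h)^2\le\gamma^2$. For $l<t\le L-l$, predict $\psi_t$ by $h(Z_{t-l},\dots,Z_{t+l})$. For the other $t$, predict by zero. Then

$$\eta\le\Big(\gamma+\mathrm{Lip}(h)\sqrt{2\tau_0(2l+1)}\Big)^2+\frac{2l\Lambda}{L}\to\gamma^2 ,$$

and $\gamma$ is arbitrary.

### 2. The learned scores

Abbreviate $r=r_{K,\tau}$ and $q=q_{K,\tau}$. On each segment $S_j$, $j\in\mathbb Z$, define

$$\psi^R_{S_j}=-\nabla\log r(Z_{S_j}),\qquad\psi^Q_{S_j}=-\nabla\log q(Z_{S_j}).$$

Because $t_0$ is uniform, $(\psi_t,\psi^R_t,\psi^Q_t)$ is a stationary sequence. A second moment at time $0$ equals the average of that moment over the fixed segment $S=\{1,\dots,N\}$.

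**Lemma 2.** *We have $\mathrm E(\psi_0-\psi_0^R)^2\le\eta$ and $\mathrm E(\psi^R_0-\psi^Q_0)^2\le2\delta/\tau_0$.*

*Proof.* Condition on $\tau$. Let $\sigma$ be an independent uniform permutation of the blocks of $S$, indicated by a superscript, so that $Z^\sigma$ has density $r$. Applying (C1) conditionally on $\sigma$ and $W$ gives

$$\mathrm E[\psi^\sigma_t\,g(Z^\sigma)]=\mathrm E[\partial_tg(Z^\sigma)]$$

for all smooth, compactly supported $g$. Hence $-\nabla\log r(Z^\sigma)=\mathrm E[\psi^\sigma\mid Z^\sigma]$.

This conditional expectation has no larger mean square error than the predictor in (C2), applied separately to each block of $Z^\sigma$. By stationarity, that predictor has total error $N\eta$ after averaging over $\tau$. Since $r$ is symmetric in the blocks,

$$|\psi^\sigma+\nabla\log r(Z^\sigma)|=|\psi_S+\nabla\log r(Z_S)| .$$

This proves the first bound.

For the second bound, note that $|\nabla\log(r/q)|^2$ is symmetric in the blocks. Its expectation at $Z_S$ therefore equals

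$$\mathcal J(\tau)=\int r\,|\nabla\log(r/q)|^2 .$$

We derive the required form of de Bruijn's identity directly, since our laws may have heavy tails. Both $r$ and $q$ are smooth positive solutions of $\partial_\tau f=\frac12\nabla^2f$. Put $H=r\log(r/q)-r+q\ge0$. Differentiation gives

$$\partial_\tau H=\tfrac12\nabla^2H-\tfrac12\,r\,|\nabla\log(r/q)|^2 .$$

Multiply by $\chi(x/n)$, where $0\le\chi\le1$ is smooth, compactly supported, and equal to 1 near the origin. Integrate over $x$ and over $\tau\in[\tau_0,2\tau_0]$.

By Lemma 1, $\int H\,dx\le K\delta$ for each such $\tau$. After two integrations by parts, the Laplacian term is thus $O(n^{-2})$. Letting $n\to\infty$ and using Fatou's lemma,

$$\int_{\tau_0}^{2\tau_0}\mathcal J(\tau)\,d\tau\le2K\delta .$$

Dividing by $N\tau_0$ proves the second bound. ∎

### 3. Projection onto the templates

Let $(e_t)$ be a stationary, square-integrable sequence. By Herglotz's theorem, $\mathrm E[e_0e_t]$ is the Fourier transform of a measure $\mu_e$ of mass $\mathrm Ee_0^2$. Condition (6) gives

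$$\mathrm E|X'e|^2=\sum_{i=1}^d\int\Big|\sum_tX_{t,i}e^{-\mathrm it\omega}\Big|^2\mu_e(d\omega)\le dB^2\,\mathrm Ee_0^2. \tag{C3}$$

This bound does not depend on the duration of the signal.

## APPENDIX D: PROOF OF THEOREM 2

Let $\mathbb B_n$ be the ball of radius $n$ about the origin in $\mathbb R^d$. Write $\operatorname{osc}$ for the supremum minus the infimum over $\mathbb B_2$.

**Lemma 3.** *Let $f$ be $\kappa$-semiconvex and $g$ be $\kappa'$-semiconvex on $\mathbb R^d$. For $0<\rho\le1/2$,*

$$\operatorname{osc}(f-g)\le C_d\Big[\rho^{-d}\int_{\mathbb B_4}|\nabla f-\nabla g|+\rho\Big(\kappa'+\int_{\mathbb B_4}|\nabla g|\Big)+\kappa\rho^2\Big].$$

*Proof.* Put $\tilde g(u)=g(u)+\kappa'|u|^2/2$, and let $u\in\mathbb B_3$ be a point of differentiability. The gradient of a convex function is monotone. Hence $|\nabla\tilde g(w)|\ge|\nabla\tilde g(u)|/2$ for almost every $w$ such that $w-u$ is within $60^\circ$ of $\nabla\tilde g(u)$.

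Integrating over those $w$ with $|w-u|\le1$, we find that $g$ is Lipschitz on $\mathbb B_3$, with constant

$$M\le C_d\Big(\kappa'+\int_{\mathbb B_4}|\nabla g|\Big).$$

By the Poincaré inequality, after adding a constant to $f$ we have

$$E:=\int_{\mathbb B_4}|f-g|\le C_d\int_{\mathbb B_4}|\nabla f-\nabla g| .$$

Fix $u\in\mathbb B_2$, and let $f_\rho$ be the average of $f$ over the ball of radius $\rho$ about $u$. Both $f_\rho$ and $f_{2\rho}$ are within $C_d\rho^{-d}E+2M\rho$ of $g(u)$.

Semiconvexity gives

$$2f_\rho-f_{2\rho}-\kappa\rho^2\le f(u)\le f_\rho+\kappa\rho^2/2 .$$

The upper bound is Jensen's inequality. The lower bound follows by averaging $2f(u+x)\le f(u)+f(u+2x)+\kappa|x|^2$ over $|x|\le\rho$. Combining these estimates bounds $|f(u)-g(u)|$ as required. ∎

We now prove the theorem. Put $u=\beta_0-\beta$, so that $y-X\beta=\epsilon+Xu$. For $u\in\mathbb R^d$, define

$$F(u)=\log\frac{p_{\mathcal I}(\epsilon+Xu)}{p_{\mathcal I}(\epsilon)},\qquad F_R(u)=\sum_j\log r\big((Z+Xu)_{S_j}\big).$$

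Define $F_Q$ in the same way as $F_R$, with $q$ in place of $r$. The sums run over the segments in (7). Then $\Delta\le\operatorname{osc}(F_Q-F)$. All constants below depend only on $d$, $B$ and $\Lambda$.

**Step 1: semiconvexity.** By Parseval's identity and (6), $|Xu|^2\le dB^2|u|^2$. The density $r$ is a mixture of translated and permuted copies of $p_S$. The density $q$ is a mixture of Gaussians with variance $\tau\ge\tau_0$. The segments are disjoint, so $F$ and $F_R$ are $\Lambda dB^2$-semiconvex, and $F_Q$ is $(dB^2/\tau_0)$-semiconvex.

**Step 2: gradients at zero.** We have

$$\nabla F(0)=-X'\psi^{\mathcal I},\qquad\nabla F_R(0)=-X'\psi^R,\qquad\nabla F_Q(0)=-X'\psi^Q .$$

The vector $X'\psi^R$ is a function of $\epsilon_{\mathcal I}$ and the analyst's draws. By (C1), $X'\psi^{\mathcal I}$ is the conditional expectation of $X'\psi$ given these variables. Jensen's inequality, (C3) and Lemma 2 give

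$$\mathrm E|\nabla F(0)|^2\le C,\qquad\mathrm E|\nabla(F-F_R)(0)|^2\le C\eta,\qquad\mathrm E|\nabla(F_R-F_Q)(0)|^2\le C\delta/\tau_0. \tag{D1}$$

**Step 3: gradients on a ball.** Each gradient at $u$ is obtained from the gradient at $0$ by replacing $\epsilon$ with $\epsilon+Xu$. For any nonnegative $h$, which may also depend on the analyst's draws, a change of variables gives

$$\mathrm E\big[e^{F(u)}h(\epsilon_{\mathcal I}+Xu)\big]=\mathrm E\,h(\epsilon_{\mathcal I}).$$

Thus (D1) holds at every $u$ once the weight $e^{F(u)}$ is inserted in the expectations.

This weight is bounded below, because semiconvexity gives

$$F(u)\ge u\cdot\nabla F(0)-\Lambda dB^2|u|^2/2 .$$

By (D1), it follows that $\sup_{\mathbb B_4}e^{-F}=O_P(1)$. Fubini's theorem and the inequalities of Markov and Cauchy–Schwarz now yield

$$\int_{\mathbb B_4}|\nabla F|=O_P(1),\qquad\int_{\mathbb B_4}|\nabla(F-F_R)|=O_P(\eta^{1/2}),$$

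$$\int_{\mathbb B_4}|\nabla(F_R-F_Q)|=O_P\big((\delta/\tau_0)^{1/2}\big).$$

Since $\eta\le\Lambda$, we also have $\int_{\mathbb B_4}|\nabla F_R|=O_P(1)$.

**Step 4: uniform convergence.** Apply Lemma 3 to $(f,g)=(F_R,F)$, with $\rho=\eta^{1/(2d+2)}$. This is at most $1/2$ for large $K$, and gives

$$\operatorname{osc}(F_R-F)=O_P\big(\eta^{1/(2d+2)}\big).$$

Apply it again to $(f,g)=(F_Q,F_R)$, with $\rho=\tau_0$. This gives

$$\operatorname{osc}(F_Q-F_R)=O_P\big(\tau_0^{-d-1/2}\delta^{1/2}+\tau_0\big).$$

Adding the two bounds proves (9), with constants independent of $X$, $\mathcal I$ and $\beta_0$. Finally, $\eta\to0$ by Appendix C, and $\delta$ vanishes faster than every power of $\tau_0$. Hence $\Delta\to0$ in probability. ∎
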